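\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}

\title[Topology of the antipode coefficients]{Hypergraphic polytopes: topology of the antipode coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti, Bergeron and Machacek proved that each antipode coefficient in the Hopf algebra of hypergraphs is, up to sign, the Euler characteristic of a subcomplex $X_G$ of a hypergraphic polytope. We pass from Euler characteristics to cohomology rings and show that these complexes are universal. For every $k\ge3$ and every finite $(k-3)$-connected complex $K$, some $k$-uniform hypergraph $G$ admits a stably split map $X_G\to K$. Thus $H^*(K)$ is a subring and a direct summand of $H^*(X_G)$. The connectivity cannot be lowered, and the splitting cannot be made multiplicative: no $X_G$ retracts onto a projective plane. We also determine the largest total Betti number of $X_G$ when $G$ has $n$ vertices and hyperedges of size at least $k$, and for even $k$ the largest absolute value of the corresponding antipode coefficient. Both are attained by hyper-permutahedra.
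\end{abstract}

\maketitle

\section{Introduction}

An alternating sum in combinatorics is often the Euler characteristic of a space, and the space usually carries more information than the sum. Antipodes of combinatorial Hopf algebras provide many such sums. For graphs, Humpert and Martin~\cite{HM} showed that the antipode coefficients count acyclic orientations, and Aguiar and Ardila~\cite{AA} explained this with graphical zonotopes. For hypergraphs, Benedetti and Bergeron~\cite{BB} obtained a signed count of acyclic orientations. Benedetti, Bergeron and Machacek~\cite{BBM} then matched these orientations with the faces of the hypergraphic polytope $P_G$. As a result, each coefficient is up to sign the Euler characteristic of a polytopal complex $X_G$. This complex is discrete for a graph and is a product of spheres for a hyperforest. We ask what it can be in general.

The complex $X_G$ has the homotopy type of the complement of a real diagonal subspace arrangement. Its cohomology groups are therefore given by the formulas of Goresky and MacPherson~\cite{GM} and of Peeva, Reiner and Welker~\cite{PRW}. Complements of coordinate arrangements are a special case~\cite{Dob,Tril}, so by~\cite{BBCG} any torsion can occur. Less is known about products. De Longueville and Schultz~\cite{dLS} computed an associated graded ring, and Panov and Tril~\cite{PT} gave a cochain formula for the cup product. These descriptions do not say which rings occur. Coordinate arrangements give only very special ones, since all their classes of positive degree have square zero modulo $2$.

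In Section~\ref{S:universal} we prove our main result, Theorem~\ref{thm:main}. It implies that the cohomology ring of every finite connected complex embeds, as a direct summand, in that of $X_G$ for a $3$-uniform hypergraph $G$. For $k$-uniform hypergraphs the same holds for all $(k-3)$-connected complexes, and this is the connectivity that $X_G$ always has. The hypergraphs come from a random construction.

In Section~\ref{S:limits} we find the limits of this universality. One would like every finite connected complex to be a homotopy retract of some $X_G$. We show that this is false, already for cohomology rings. We then fix the number of vertices and prove a sharp upper bound for the total Betti number of $X_G$. It bounds the antipode coefficients as well, and its extremal case is the hyper-permutahedron.

\section{Universality of the Orientation Complex}\label{S:universal}

\subsection{Hypergraphs and orientation complexes}

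Let $V=[n]$. A \emph{hypergraph} $G$ on $V$ is a family of subsets of size at least $2$, called hyperedges. It is \emph{$k$-uniform} if they all have size $k$. We write $\Delta_U$ for the convex hull of $\{e_u:u\in U\}$ in $\RR^V$, and $P_G=\sum_{U\in G}\Delta_U$. A \emph{set composition} $A=(A_1,\dots,A_r)\models V$ is an ordered partition into $\ell(A)=r$ nonempty parts. It is \emph{refined} by replacing each part with a composition of that part. The level sets of $x\in\RR^V$, listed by increasing value, form a composition $A(x)$ with first part $A_1(x)$.

The hyperedges on which a given $x$ is constant form a \emph{flat} $F$ of $G$. Contracting them gives a hypergraph $G/F$, whose hyperedges are the images of those in $G\setminus F$. By~\cite[Theorem 2.18]{BBM}, the nonempty faces of $P_G$ are indexed by the acyclic orientations of the hypergraphs $G/F$. The face maximizing $x$ belongs to the flat of $x$.

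\begin{definition}
Let $X_{G,F}$ be the union of the relative interiors of the faces of $P_G$ that belong to the flat $F$. The \emph{orientation complex} of $G$ is the polytopal complex $X_G=X_{G,\emptyset}$.
\end{definition}

With this notation the antipode formula of~\cite[Corollary 2.20]{BBM} reads
\begin{equation}\label{eq:antipode}
S(G)=\sum_F a(G/F)\,F,\qquad\text{where}\qquad a(G)=(-1)^{|V|}\chi(X_G).
\end{equation}

Call a subset of $V$ \emph{independent} if it contains no hyperedge. The independent sets form a simplicial complex $L\subseteq\Delta_V$, and $L_W$ denotes its restriction to $W\subseteq V$. Let
\[M_G=\{x\in\RR^V:\text{every part of $A(x)$ is independent}\}.\]
Let $\Pi_W$ be the order complex of the compositions of $W$ into independent parts, ordered by refinement. We begin with a standard comparison. The permutahedral model $\Pi_V$ appears in~\cite{PT}.

\begin{proposition}\label{prop:model}
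We have $X_G\simeq M_G\simeq\Pi_V$, and $X_{G,F}\simeq X_{G/F}$ for every flat $F$. If all hyperedges have size at least $k$, then $X_G$ is $(k-3)$-connected.
\end{proposition}

\begin{proof}
Let $Q$ be a set of nonempty proper faces of a polytope. In the barycentric subdivision, the union of their relative interiors consists of the open simplices whose largest element lies in $Q$. Shrinking the coordinates outside $Q$ to zero deforms this union onto the order complex of $Q$. The same argument for the polar polytope shows that the union of the corresponding relatively open normal cones has this homotopy type too.

For the faces of $P_G$ belonging to $F\ne G$, the union of cones consists of the vectors that are constant on exactly the hyperedges in $F$. This set is homeomorphic to $M_{G/F}$, so $X_{G,F}\simeq M_{G/F}$. For $F=G$ both spaces are contractible. The permutahedron gives $M_G\simeq\Pi_V$ in the same way. Finally, $M_G$ is the complement of subspaces of codimension at least $k-1$, so it is $(k-3)$-connected by general position.
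\end{proof}

\subsection{Hypergraphs from roles}

Fix $k\ge3$ and a finite $(k-3)$-connected simplicial complex $K$ of dimension $d\ge1$. After a barycentric subdivision we may assume that $K$ is flag, that is, pairwise adjacent vertices span a face. Let $T$ be its vertex set.

\begin{definition}
A \emph{role assignment} $\lambda$ gives a value $\lambda(u,v)\in T$ to each ordered pair of distinct elements of $V$. We think of it as the role that $u$ plays towards $v$. A set $U\subseteq V$ with $|U|\ge2$ is \emph{coherent} if there is a map $\phi_U\colon U\to T$ whose image is a face of $K$ and such that
\[\lambda(u,v)=\phi_U(u)\qquad\text{for all distinct }u,v\in U.\]
The hypergraph $G=G_\lambda$ consists of the $k$-subsets of $V$ that are not coherent.
\end{definition}

The map $\phi_U$ is unique, and it restricts to $\phi_{U'}$ for $U'\subseteq U$ with $|U'|\ge2$. Since $K$ is flag, a set of size at least $3$ is coherent as soon as all its triples are. Hence $L$ consists of the coherent sets and the sets of size less than $k$.

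A \emph{copy} of $K$ is an injection $\rho\colon T\to V$ with $\lambda(\rho(\alpha),\rho(\alpha'))=\alpha$ for all $\alpha\ne\alpha'$. It extends to a simplicial map $\rho\colon K\to L$.

For $z\in\Delta_V$, let $\bar z\in\Delta_V$ have coordinates proportional to $\max(0,z_u-\frac12\max z)$. The map $z\mapsto\bar z$ is continuous, and $\bar z=e_u$ when $z_u\ge2/3$. If $z_u=0$, then the $u$-th coordinate of this map vanishes on a neighbourhood of $z$.

\begin{lemma}\label{lem:g}
There is a map $g\colon L\to K$ such that $g\circ\rho\simeq\Id_K$ for every copy $\rho$.
\end{lemma}

\begin{proof}
Choose a point $*\in K$ and, for each $\alpha\in T$, a path $\gamma_\alpha\colon[0,1]\to K$ from $\alpha$ to $*$. Send all vertices of $L$ to $*$. For coherent $U$, extend $\phi_U$ linearly and define $g$ on $\Delta_U$ by
\[g(z)=\begin{cases}\phi_U(\bar z)&\text{if }\max z\le2/3,\\ \gamma_{\phi_U(u)}(3z_u-2)&\text{if }z_u\ge2/3.\end{cases}\]
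These definitions agree on common faces. The remaining simplices of $L$ have dimension at most $k-2$, and $g$ extends over them because $K$ is $(k-3)$-connected. Shrinking the paths $\gamma_\alpha$ deforms $g\circ\rho$ to the map $p\mapsto\bar p$, which is linearly homotopic to the identity.
\end{proof}

\subsection{Copies inside large sets}

We want every large subset of $V$ to contain a copy of $K$, and we want to move these copies continuously. A \emph{request} is a triple $(I,\psi,\alpha)$ with $I\subseteq V$, $\psi\colon I\to T$ and $\alpha\in T$. A vertex $w\notin I$ \emph{fulfils} it if
\[\lambda(u,w)=\psi(u)\quad\text{and}\quad\lambda(w,u)=\alpha\qquad\text{for all }u\in I.\]
The next lemma is an extension property of the kind familiar from random graphs.

\begin{lemma}\label{lem:random}
Given $m\ge1$ and $0<\varepsilon\le1$, there is a constant $C$ such that for all large $n$ some role assignment has the following property. For each $W\subseteq V$ with $|W|\ge\varepsilon n$ there is a set $E_W\subseteq V$ with $|E_W|\le C$ such that every request with $|I|\le m$ and $I\cap E_W=\emptyset$ is fulfilled by at least $\sqrt n$ vertices of $W$.
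\end{lemma}

\begin{proof}
We only consider requests with $|I|\le m$. Choose the values of $\lambda$ independently and uniformly, and fix $t$ with $(1-|T|^{-2m})^t\le\varepsilon/2$. Take $t$ requests whose sets $I$ are pairwise disjoint. A vertex outside these sets fulfils none of the requests with probability at most $\varepsilon/2$, and these events are independent for different vertices. By Hoeffding's inequality, the probability that more than $3\varepsilon n/4$ vertices of $V$ fulfil none of them is exponentially small in $n$. There are $O(n^{tm})$ choices of requests. So for large $n$ we can fix $\lambda$ for which this never happens.

Let $|W|\ge\varepsilon n$, and call a request \emph{bad} if fewer than $\sqrt n$ vertices of $W$ fulfil it. For large $n$ a bad request has $I\ne\emptyset$. There cannot be $t$ pairwise disjoint bad requests, for then $|W|\le3\varepsilon n/4+t\sqrt n<\varepsilon n$. Let $E_W$ be the union of the sets $I$ in a maximal family of pairwise disjoint bad requests. It meets every bad request and has size at most $C=tm$.
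\end{proof}

In the following lemma it is essential that $\lambda$ does not depend on $Y$.

\begin{lemma}\label{lem:copies}
Let $0<\varepsilon\le1$. For all large $n$ there is a role assignment with $G_\lambda\ne\emptyset$ and the following property. Let $Y$ be a compact polyhedron of dimension at most $d$, with an open cover $\{O_W\}$ indexed by the sets $W\subseteq V$ of size at least $\varepsilon n$. Then there is a map $\sigma\colon K\times Y\to L$ such that, for all $x\in Y$ and $p\in K$,
\[g\circ\sigma(\cdot,x)\simeq\Id_K\qquad\text{and}\qquad\supp\sigma(p,x)\subseteq\bigcup_{W\,:\,x\in O_W}W.\]
\end{lemma}

\begin{proof}
Let $\nu$ be the number of nonempty chains of nonempty faces of a $d$-simplex. Apply Lemma~\ref{lem:random} with $m=\nu|T|$, and assume $\sqrt n>(d+1)C+m$. A vertex outside $E_V$ plays at least two different roles. So some triple is not coherent, and $G_\lambda\ne\emptyset$ for $n\ge k$.

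Choose a triangulation $Q_0$ of $Y$ in which the open star of each vertex $q$ lies in some $O_{W(q)}$. Let $Q_1$ be a subdivision on whose simplices each barycentric coordinate of $Q_0$ varies by less than $1/(d+1)$. Let $Q$ be the second barycentric subdivision of $Q_1$. For each vertex $z$ of $Q$, choose a vertex $q(z)$ of $Q_0$ whose coordinate at $z$ is at least $1/(d+1)$, and put $W_z=W(q(z))$. This coordinate is positive on the closed star of $z$ in $Q$, which has two consequences. First, that star lies in $O_{W_z}$. Second, as $z'$ runs over $z$ and its neighbours, $q(z')$ takes at most $d+1$ values, since its coordinate is positive at $z$. Hence the union $E(z)$ of the corresponding sets $E_{W_{z'}}$ has size at most $(d+1)C$.

A vertex $z$ of $Q$ is a chain of simplices of $Q_1$. Let $\kappa(z)$ be its largest member. List the vertices so that $(\dim\kappa(z),|z|)$ weakly increases in lexicographic order. The earlier neighbours of $z$ are then its proper subchains. Call two copies $\rho,\rho'$ \emph{linked} if their images are disjoint and
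\[\lambda(\rho(\alpha),\rho'(\alpha'))=\alpha,\qquad\lambda(\rho'(\alpha'),\rho(\alpha))=\alpha'\qquad\text{for all }\alpha,\alpha'\in T.\]
Following the list, we choose copies $\rho_z$ such that
\begin{enumerate}
\item[(a)] the image of $\rho_z$ lies in $W_z\setminus E(z)$,
\item[(b)] it is disjoint from the image of each earlier $\rho_{z'}$ with $\kappa(z')\subseteq\kappa(z)$,
\item[(c)] $\rho_z$ is linked to $\rho_{z'}$ for each proper subchain $z'$ of $z$.
\end{enumerate}
Suppose we have reached $z$. Two proper subchains of $z$ have nested largest members, so their copies are disjoint by (b). These copies avoid $E_{W_z}$ by (a). We choose the vertices $\rho_z(\alpha)$ one at a time. Let $I$ consist of the images of those copies together with the vertices of $\rho_z$ already chosen, and let $\psi$ record their roles. Then $|I|\le m$ and $I\cap E_{W_z}=\emptyset$, so at least $\sqrt n$ vertices of $W_z$ fulfil $(I,\psi,\alpha)$. Conditions (a) and (b) exclude at most $(d+1)C+m$ of them, and any other one can serve as $\rho_z(\alpha)$.

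Let $t_z(x)$ be the barycentric coordinates of $x$ in $Q$, and put
\[\sigma(p,x)=\sum_{\alpha\in T}\sum_z p_\alpha\,t_z(x)\,e_{\rho_z(\alpha)}.\]
The copies at the vertices of a simplex of $Q$ are pairwise linked. So the support of $\sigma(p,x)$ is coherent or a single vertex, and $\sigma(p,x)\in L$. If $t_z(x)>0$ then $x\in O_{W_z}$, which gives the condition on supports. Finally, $\sigma(\cdot,x)$ is homotopic to $\sigma(\cdot,z)=\rho_z$ for such a $z$, and Lemma~\ref{lem:g} applies.
\end{proof}

\subsection{Joins along set compositions}

From now on $\lambda$ is given by Lemma~\ref{lem:copies} with $\varepsilon=1/(d+1)!$. Write $\Delta=\Delta_V$. For $A=(A_1,\dots,A_r)\models V$ let
\[L_A=L_{A_1}*\cdots*L_{A_r}=\{z\in\Delta:\ \supp z\cap A_i\text{ is independent for all }i\}.\]
This complex grows when $A$ is refined, and $L_{(V)}=L$. Since $k\ge3$, each $L_{A_i}$ is connected. Therefore $L_A$ is $(2r-2)$-connected.

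We will contract a copy of $K$ in all the joins $L_A$ with $r\ge2$, compatibly with refinement. The idea of such compatible null-homotopies is due to Beben and Grbi\'c~\cite{BG}, who used them for whole complexes to study Golodness.

Let $o$ be the barycentre of $\Delta$. We write $x\in\Delta$ as
\[x=(1-t)o+t\xi\qquad\text{with }t\in[0,1]\text{ and }\xi\in\partial\Delta.\]
Both $t$ and $t\xi$ are continuous in $x$, and $t\xi$ vanishes on $A_1(x)$. For $r\ge2$, the points $\xi\in\partial\Delta$ with $A(\xi)=A$ form the interior of an $(r-2)$-simplex $\Gamma_A$ of the barycentric subdivision of $\partial\Delta$. Its proper faces correspond to coarser compositions.

\begin{lemma}\label{lem:y}
There is a map $y\colon K\times\Delta\to\Delta$ such that
\begin{enumerate}
\item[(a)] $y(p,x)\in L_{A(x)}$ for all $p$ and $x$,
\item[(b)] $y(p,x)$ does not depend on $p$ when $x\in\partial\Delta$,
\item[(c)] the map $s=y(\cdot,o)\colon K\to L$ satisfies $g\circ s\simeq\Id_K$.
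\end{enumerate}
\end{lemma}

\begin{proof}
We start on the boundary. Call a part of a composition with $r$ parts \emph{large} if its size is at least $n/r!$. Every composition has a large part. A large part of $A$ contains a large part of any proper refinement with $r'$ parts, because $r!\,r'\le r'!$. For $r\ge2$, let $N_A$ consist of the points of $L_A$ that vanish on some large part of $A$. Then $N_A$ grows under refinement.

We claim that $N_A$ is $(r-3)$-connected. The nerve theorem~\cite[Theorem 10.6]{Bj} says that a finite union of subcomplexes is $i$-connected if its nerve is $i$-connected and each nonempty $j$-fold intersection is $(i-j+1)$-connected. Here there is one subcomplex for each large part. For $j<r$, any $j$ of them meet in a join of $r-j$ connected complexes, which is at least $(r-j-2)$-connected. The nerve is a simplex or the boundary of an $(r-1)$-simplex. This proves the claim. Since $\dim\Gamma_A=r-2$, induction over the skeleta gives a map $c_0\colon\partial\Delta\to\Delta$ with $c_0(\Gamma_A)\subseteq N_A$ for all $A$. Put $c(\xi)=\overline{c_0(\xi)}\in L_{A(\xi)}$.

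Next let $Y\subseteq\Delta$ be the $d$-dimensional polyhedron of points with at most $d+1$ level sets. Put $O_V=\{x\in Y:t<1/2\}$. For $W\ne V$ with $|W|\ge\varepsilon n$, let $O_W$ be the interior in $Y$ of
\[\{x\in Y\setminus\{o\}:\ W\text{ is a union of level sets of }x\text{, and }c(\xi)\text{ vanishes on }W\}.\]
These sets cover $Y$. Indeed, if $x\ne o$ then $c_0(\xi)$ vanishes on a large part $W$ of $A(x)$. Near $x$ the set $W$ remains a union of level sets, and $c$ still vanishes on it.

Take $\sigma$ from Lemma~\ref{lem:copies}, and for $x\in Y$ set
\[y(p,x)=\begin{cases}\sigma(p,x)&\text{if }t\le1/2,\\ (2-2t)\,\sigma(p,x)+(2t-1)\,c(\xi)&\text{if }t\ge1/2.\end{cases}\]
For $t\ge1/2$ we have $x\notin O_V$, so no level set of $x$ meets the supports of both $\sigma(p,x)$ and $c(\xi)$. Thus (a) holds on $Y$. Condition (c) holds by the choice of $\sigma$. We obtain (b) by setting $y(p,\xi)=c(\xi)$ on all of $\partial\Delta$.

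It remains to extend $y$ over the cones $o*\Gamma_A$ with $r=\ell(A)>d+1$. By induction on $r$, it is already defined on $K\times\partial(o*\Gamma_A)$, with values in $L_A$. The complex $K\times(o*\Gamma_A)$ has dimension $d+r-1\le2r-1$, and $L_A$ is $(2r-2)$-connected. So the extension exists with values in $L_A$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $k\ge3$, and let $K$ be a finite $(k-3)$-connected simplicial complex. For every sufficiently large $n$ there are a $k$-uniform hypergraph $G$ on $[n]$ and a map $f\colon X_G\to K$ whose suspension $\Sigma^{n-1}f$ has a right homotopy inverse.
\end{theorem}

\begin{proof}
The case of a point is trivial, so we keep the notation above and take $G=G_\lambda$. Let $M'\supseteq M_G$ be the set of $x\in\RR^V$ for which $A_1(x)$ is independent. Equivalently, $\min x<\mu(x)$, where
\[\mu(x)=\min_{U\in G}\ \max_{u\in U}\ x_u.\]
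For $x\in M'$, let $\tau(x)\in\Delta$ have coordinates proportional to $\max(0,\mu(x)-x_u)$. Its support is independent and contains $A_1(x)$. This defines a continuous map $\tau\colon M'\to L$. Choose a homotopy equivalence $h\colon M_G\to X_G$ and a map $f\colon X_G\to K$ with $f\circ h\simeq g\circ\tau$ on $M_G$.

The inverse is a Pontryagin--Thom type map. For a compact space $Z$, we realize $\Sigma^{n-1}Z=Z*\partial\Delta$ as the quotient of $Z\times\Delta$ in which $Z\times\{x\}$ is collapsed for each $x\in\partial\Delta$. Its points are written $[z,x]$. By compactness of $Z$, a map into this space is continuous provided that its second coordinate is continuous, and that its first coordinate is defined and continuous where the second is interior to $\Delta$.

Take $y$ from Lemma~\ref{lem:y}. If $y(p,x)$ is interior, then $x\in M_G$ by (a). Together with (b), this shows that
\[\Phi\colon\Sigma^{n-1}K\to\Sigma^{n-1}X_G,\qquad[p,x]\mapsto[h(x),y(p,x)]\]
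is well defined. The composite $\Sigma^{n-1}f\circ\Phi$ is homotopic to
\[\Psi_y\colon[p,x]\mapsto[g(\tau(x)),y(p,x)].\]
We show that $\Psi_y$ is homotopic to the identity.

Call a map $y'\colon K\times\Delta\to\Delta$ \emph{admissible} if it satisfies (b) and $\supp y'(p,x)\cap A_1(x)$ is always independent. In that case $x\in M'$ whenever $y'(p,x)$ is interior. So $\Psi_{y'}$ is defined, and homotopies through admissible maps induce homotopies of $\Psi_{y'}$. Recall that $t\xi$ vanishes on $A_1(x)$, that moving $x$ towards $o$ preserves $A(x)$ until $o$ is reached, and that $y(p,o)=s(p)\in L$. Hence the two consecutive homotopies
\[(1-\theta t)\,y(p,x)+\theta t\xi\qquad\text{and}\qquad(1-t)\,y\big(p,(1-\theta)x+\theta o\big)+t\xi,\]
with $0\le\theta\le1$, consist of admissible maps. They lead from $y$ to
\[y_0(p,x)=(1-t)s(p)+t\xi.\]
Note that $y_0(p,x)=x$ for $x\in\partial\Delta$.

Suppose that $y_0(p,x)$ is interior. Then the supports of $s(p)$ and $\tau(x)$ both contain $A_1(x)$. Let $w\in\Delta$ be proportional to the coordinatewise minimum of $s(p)$ and $\tau(x)$. The segments from $\tau(x)$ to $w$ and from $w$ to $s(p)$ lie in $L$ and depend continuously on $(p,x)$. Thus $\Psi_{y_0}$ is homotopic to
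\[[p,x]\mapsto[g(s(p)),\ (1-t)s(p)+t\xi].\]
The first coordinate is now defined everywhere, so in the second coordinate we may slide $s(p)$ linearly to $o$. We arrive at $[p,x]\mapsto[g(s(p)),x]$, which is homotopic to the identity by (c).
\end{proof}

\begin{corollary}\label{cor:ring}
For every commutative ring $R$, the map $f^*$ embeds $H^*(K;R)$ in $H^*(X_G;R)$ as a graded subring and an additive direct summand. In particular, the cohomology ring of every finite connected complex occurs in this way for a $3$-uniform hypergraph.
\end{corollary}

\begin{proof}
The map $f^*$ is a ring homomorphism. It is bijective in degree $0$, and in positive degrees $\Phi^*$ and the suspension isomorphisms give a left inverse.
\end{proof}

\begin{remark}
The hypotheses cannot be relaxed. For $k=2$ the complex $X_G$ is discrete. For $k\ge3$, Proposition~\ref{prop:model} and the conclusion of the theorem force $\widetilde H_i(K)=0$ for $i\le k-3$. So if $k=3$, or if $K$ is simply connected, then $G$ and $f$ exist if and only if $K$ is $(k-3)$-connected.
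\end{remark}

\begin{example}
Taking $K=\RR P^N$ gives a $3$-uniform hypergraph with a class $\omega\in H^1(X_G;\mathbb F_2)$ such that $\omega^N\ne0$. Taking $K=\mathbb CP^N$ gives $3$-uniform and $4$-uniform hypergraphs with a class $\omega\in H^2(X_G;\mathbb Z)$ such that $\omega^N$ is divisible by no prime. By contrast, the reduced cohomology of a coordinate arrangement complement is spanned by classes pulled back from suspensions~\cite{BBCG}, so all squares of positive degree vanish modulo $2$.
\end{example}

\begin{example}
Let $\Lambda$ be a finite-dimensional graded-commutative $\QQ$-algebra with $\Lambda^0=\QQ$ and $\Lambda^1=0$. By rational homotopy theory~\cite{Qu}, it is the cohomology of a finite complex, which can be taken $(k-3)$-connected if $\Lambda^i=0$ for $0<i\le k-3$. Hence $\Lambda$ embeds in $H^*(X_G;\QQ)$ for some $k$-uniform $G$ exactly when this vanishing condition holds.
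\end{example}

\begin{remark}
Simple polytopes are just as universal. Let $G'$ consist of all sets that contain a hyperedge of $G$. Then $M_{G'}=M_G$, so $X_{G'}\simeq X_G$. Together with the singletons, $G'$ is a building set. Thus $P_{G'}$ is a translate of a nestohedron, and it is simple~\cite[Section 3]{BBM}.
\end{remark}

\section{Restrictions on the Orientation Complex}\label{S:limits}

In this section $G$ is an arbitrary hypergraph, and cohomology has coefficients in a field $\Bbbk$. We give one restriction on products and one on Betti numbers.

\subsection{Retracts}

Theorem~\ref{thm:main} is false without the suspension. The proof lets the Dynkin element of the braid arrangement (see Aguiar and Mahajan~\cite{AM}) act on the complexes $\Pi_W$.

\begin{theorem}\label{thm:square}
Let $\psi\colon H^*(X_G)\to\Lambda$ be a homomorphism of graded $\Bbbk$-algebras that is nonzero in some positive degree, and let $j$ be the least such degree. Then the image of $\psi$ contains a nonzero element of degree $j$ whose square is zero.
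\end{theorem}

\begin{proof}
Identify $H^*(X_G)$ with $H^*(\Pi_V)$. Restriction of compositions gives maps $\Pi_V\to\Pi_W$, and hence homomorphisms $\psi_W\colon H^*(\Pi_W)\to\Lambda$ that factor through $\psi$. Choose a minimal $W$ for which $\psi_W(\omega)\ne0$ for some $\omega\in H^j(\Pi_W)$. Then $W$ is not independent, since otherwise $\Pi_W$ is a cone.

For any $A=(A_1,\dots,A_r)\models W$, let $r_A\colon\Pi_W\to\Pi_W$ send $B$ to the concatenation of $B|_{A_1},\dots,B|_{A_r}$. This map preserves refinement and factors through $\prod_i\Pi_{A_i}$. By the K\"unneth formula, $r_A^*\omega$ is a sum of products of classes pulled back from the $\Pi_{A_i}$. Each product has a factor of degree between $1$ and $j$. The minimality of $j$ and $W$ therefore gives $\psi_W(r_A^*\omega)=0$ for $A\ne(W)$.

Fix $v\in W$. On simplicial chains of $\Pi_W$ define
\[D_+=\sum_{A\,:\,v\in A_{\ell(A)}}(-1)^{\ell(A)-1}r_A,\qquad D_-=\sum_{A\,:\,v\in A_1}(-1)^{\ell(A)-1}r_A.\]
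Since $r_{(W)}$ is the identity, $\psi_W(D_\pm^*\omega)=\psi_W(\omega)$.

Let $\Pi^+$ be the subcomplex spanned by the compositions whose first part does not contain $v$. Define $\Pi^-$ in the same way with the last part. Both conditions are preserved by refinement, and every vertex of $\Pi_W$ has at least two parts. Hence $\Pi_W=\Pi^+\cup\Pi^-$.

We claim that $D_+$ kills each simplex of $\Pi^+$. Let $I$ be the first part of its coarsest member, so that $v\notin I$. Every member $B$ of the simplex is a composition of $I$ followed by a composition of $W\setminus I$. Given $A$ with $v$ in its last part, let $A_i$ be the last part that meets $I$. If $A_i\subseteq I$, then $i<\ell(A)$, and we merge $A_i$ with $A_{i+1}$. Otherwise we split $A_i$ into $(A_i\cap I,A_i\setminus I)$. This is a sign-reversing involution on the terms of $D_+$, and it changes none of the compositions $r_A(B)$. The claim follows. By symmetry, $D_-$ kills each simplex of $\Pi^-$.

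Thus $D_\pm^*\omega$ restricts to zero on $\Pi^\pm$, and so $D_+^*\omega\smile D_-^*\omega=0$. Applying $\psi_W$ gives $\psi_W(\omega)^2=0$.
\end{proof}

\begin{corollary}
For $N\ge3$ and $\deg\omega>0$, the algebra $\Bbbk[\omega]/(\omega^N)$ is not a graded quotient of any $H^*(X_G)$. In particular, neither $\RR P^2$ nor $\mathbb CP^2$ is a homotopy retract of an orientation complex. For every $k$, the left inverse in Corollary~\ref{cor:ring} cannot in general be chosen multiplicative.
\end{corollary}

\begin{proof}
In this algebra, the nonzero elements of least positive degree have nonzero squares. For the last statement, attach a $4k$-cell to $S^{2k}$ by the Whitehead square of the identity. The result is $(k-3)$-connected and has rational cohomology $\QQ[\omega]/(\omega^3)$.
\end{proof}

\begin{remark}
So at least one suspension is needed in Theorem~\ref{thm:main}. By the Freudenthal theorem, $\dim K$ suspensions suffice. We do not know whether one is always enough.
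\end{remark}

\subsection{Hyper-permutahedra}

The polytope of the complete hypergraph $\binom{[n]}k$ is a hyper-permutahedron~\cite[Section 3.2]{BBM}. We show that its orientation complex has the most cohomology among hypergraphs with hyperedges of size at least $k$. Write $\beta$ and $\widetilde\beta$ for the sum of the Betti numbers and of the reduced Betti numbers. For $k\ge2$, define integers $b_n$ by
\[B(x)=\sum_{n\ge0}b_n\frac{x^n}{n!}=\frac{e^x}{1-C(x)},\qquad C(x)=\sum_{j\ge k}\binom{j-1}{k-1}\frac{x^j}{j!}.\]
For $k=3$ we get $b_3,\dots,b_6=2,8,32,132$.

We follow the algebraic approach of Peeva, Reiner and Welker~\cite{PRW}, who proved that
\[H^i(M_G)\cong\Tor_{n-i}^{\Bbbk[L]}(\Bbbk,\Bbbk)_{(1,\dots,1)},\]
where $\Bbbk[L]$ is the Stanley--Reisner ring. Serre's inequality (see~\cite{Av}), in its multigraded form and combined with Hochster's formula, bounds the multigraded Hilbert series of $\Tor^{\Bbbk[L]}(\Bbbk,\Bbbk)$ coefficientwise by
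\[\prod_{v\in V}(1+x_v)\Big/\Big(1-\sum_{W\ne\emptyset}\widetilde\beta(L_W)\prod_{w\in W}x_w\Big).\]
It follows that $\beta(X_G)\le s(V)$, where $s$ is defined on subsets of $V$ by
\begin{equation}\label{eq:serre}
s(I)=1+\sum_{\emptyset\ne W\subseteq I}\widetilde\beta(L_W)\,s(I\setminus W).
\end{equation}
Equality holds when $\Bbbk[L]$ is Golod, which is the case if its ideal has a linear resolution~\cite{HRW}.

\begin{theorem}\label{thm:bound}
Let $G$ have $n\ge k\ge2$ vertices and hyperedges of size at least $k$. If exactly $N$ of the $k$-subsets of $V$ are not hyperedges, then
\[|a(G)|\le\beta(X_G)\le b_n-N.\]
If $N=0$ then $\beta(X_G)=b_n$. If moreover $k$ is even, then $|a(G)|=b_n$.
\end{theorem}

\begin{proof}
The first inequality follows from~\eqref{eq:antipode}. Suppose that $N=0$. For $|W|=j$, the complex $L_W$ is the $(k-2)$-skeleton of a simplex, with reduced homology of rank $\binom{j-1}{k-1}$ in degree $k-2$ only. So the resolution is linear, and $\beta(X_G)=s(V)=b_n$. Bj\"orner and Welker~\cite{BW} showed that the cohomology of this $M_G$ lies in degrees that are multiples of $k-2$. For even $k$ this gives $|a(G)|=b_n$.

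We now prove $s(V)\le b_n-N$ by induction on $n$, noting that $s(I)=1=b_{|I|}$ for $|I|<k$. Let $|W|=j\ge k$, and let $p_i$ be the proportion of $i$-subsets of $W$ that are independent. Then $1=p_{k-1}\ge p_k\ge\cdots$. The star of $w\in W$ is contractible, so $\widetilde\beta(L_W)$ is at most the number of faces of $L_W$ outside that star. Averaging over $w$ gives
\[\widetilde\beta(L_W)\le\sum_{i=k-1}^{j-1}\binom{j-1}{i}(p_i-p_{i+1})\le(1-p_k)\binom{j-1}{k-1}+p_k\,m_j,\]
where $m_j=\max_{i\ge k}\binom{j-1}i$. The average of $p_k$ over all $j$-sets $W$ is $p=N/\binom nk$. Put $M(x)=\sum_{j>k}m_jx^j/j!$. By~\eqref{eq:serre} and induction, $s(V)$ is at most the coefficient of $x^n/n!$ in
\[e^x+(1-p)CB+pMB=B-p(C-M)B.\]
Let $u=x^k/k!$. It suffices to show that $(C-M)B\ge ue^x$ coefficientwise.

Write $C=u+C_1$. For $k<j\le2k$ we have $m_j=\binom{j-1}k\le\binom{j-1}{k-1}$. For $j>2k$, write $j=ik+l$ with $i\ge1$ and $k<l\le2k$. The coefficient of $x^j/j!$ in $u^iC_1$ is
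\[\frac jl\cdot\frac{(j-1)!}{k!^{\,i}\,(k-1)!\,(l-k)!}.\]
All parts of this multinomial coefficient are at most $k\le(j-1)/2$. By log-convexity of the factorial, it is at least $\binom{j-1}{\lfloor(j-1)/2\rfloor}\ge m_j$. Therefore $M\le C_1+uC_1/(1-u)$.

The definition of $B$ gives $B=(e^x+C_1B)/(1-u)$. Hence
\[(C-M)B\ \ge\ uB-\frac{uC_1B}{1-u}\ =\ \frac{ue^x}{1-u}\ \ge\ ue^x.\qedhere\]
\end{proof}

For odd $k$ the bound on $\beta(X_G)$ is still attained, but we do not determine the maximum of $|a(G)|$.

\end{document}
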